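# Frobenius functors act on string nets: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs, Schweigert and Yang showed that a rigid separable Frobenius functor between pivotal bicategories induces maps of string-net spaces that are compatible with mapping class groups and with sewing. We give a short direct proof. We cut the surface into polygons, evaluate the net in each polygon, and apply the functor to the resulting dual graph. Three one-line identities show that the result does not depend on the polygons. The skein relations then need no computation, because any disk can be chosen as one of the polygons. We also include a short proof that string nets form an open-closed modular functor.

## 1. Introduction

We reprove the main theorem of [FSY]. The terms are recalled in Sections 2 and 5.

**Theorem A** ([FSY, Theorem 4.10]). *Let $F:\mathcal B\to\mathcal B'$ be a rigid separable Frobenius functor between strictly pivotal bicategories. Let $\Sigma$ be a compact oriented surface with $\mathcal B$-boundary datum $b$. There are an object $\mathbb Fb$ of the Karoubified cylinder category of $\mathcal B'$ over $\partial\Sigma$ and a canonical linear map*

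$$\mathrm{SN}^\circ_{\mathcal B}(\Sigma,b)\longrightarrow \mathrm{SN}_{\mathcal B'}(\Sigma,\mathbb Fb)$$

*that sends a graph to its $F$-conjugate with full Frobenius graphs added. These maps intertwine the mapping class group actions and are compatible with sewing.*

The existence of universal correlators in rational conformal field theory [FSY, Theorem 4.8] is a special case. The other principal result of [FSY] is independent of Theorem A.

**Theorem B** ([FSY, Theorem 3.36]). *For a pointed strictly pivotal bicategory, the cylinder categories and string-net spaces form a symmetric monoidal pseudofunctor from open-closed bordisms to linear profunctors. So do their Karoubified versions.*

### Previous proofs

McCurdy and Street [MS] showed that separable Frobenius monoidal functors preserve connected progressive string diagrams, and in general no others. Applying $F$ to the labels of a graph therefore does not respect the skein relations. This is the difficulty in Theorem A.

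The simplest earlier proof known to me is that of [FSY] (see also [Y]). It has four stages.

1. Diagrams in a disk are organized into a category of corollas and decomposed into four kinds of generators.
2. This decomposition is used to show that conjugation preserves connected diagrams. The other generators are preserved only up to idempotents.
3. The theory of full Frobenius graphs, including independence of the chosen graph and compatibility with sewing, is imported from the book [FSY0].
4. The Frobenius lines in a disk are rearranged to compensate for the idempotents of stage 2.

Stages 3 and 4 are written for one forgetful functor, and the general case is obtained by analogy. I have not been able to consult the double-categorical sequel announced in [FSY, Remark 4.11].

### What is new

The new contribution is the proof of Theorem A. Instead of applying $F$ and then repairing the result in $\mathcal B'$, we first coarsen the graph in $\mathcal B$ along a polygon decomposition $P$. The map is then given by one formula,

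$$\Phi[\Gamma]=[(\Gamma_P)^F].$$

The diagram inside a polygon enters only through its value, so we never decompose it or ask whether it is connected. Of the four stages, only one identity from stage 2 remains, and we prove it as Lemma 1. We use no theory of Frobenius algebras or bimodules, and no theorem on Pachner moves. Independence of the Frobenius graph, the boundary idempotents and sewing all follow from the formula, for arbitrary $F$.

The tools have precedents. Conjugation is taken from [MS]. Invariance under changes of cell decomposition is the method of lattice field theory [FHK, FRS, DKR], and Kirillov [K] represents string nets on dual graphs.

Theorem B is proved in Section 6 so that both results are covered. The gluing argument there is Walker's [W], with detailed versions in [RST, MW], and I claim no new idea for it. A standard observation about retracts replaces the cofinality argument for twisted arrow categories in [FSY].

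## 2. Definitions

Fix a field $k$. Bicategories are small, $k$-linear and strictly pivotal, so $x^{\vee\vee}=x$. Functors are linear on 2-morphisms. We write $xy$ for composition of 1-morphisms in diagrammatic order, $\otimes$ for horizontal composition of 2-morphisms, and $\mathrm{ev}_x:xx^\vee\to1$ for the cap. Associators and unitors are suppressed. Surfaces are compact and oriented, and all topology is piecewise linear.

A *word* is a composable sequence $u=(x_1,\dots,x_n)$ of 1-morphisms. Its composite is $\bar u$, which is an identity if $n=0$. By $\alpha:u\to v$ we mean a 2-morphism $\bar u\to\bar v$ together with the two words.

### String nets

A *$\mathcal B$-graph* on $\Sigma$ is a finite embedded directed graph. Its regions are labelled by objects, its edges by 1-morphisms, and its vertices by 2-morphisms. An edge may be reversed if its label is dualized.

To write a vertex label as $\alpha:u\to v$, divide the incident edge ends into consecutive inputs and consecutive outputs. Different divisions are identified by bending edges with caps and cups.

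Some edges, the *legs*, end on $\partial\Sigma$ at *marked points*. The labels induced on $\partial\Sigma$ form the *boundary datum*.

The usual graphical calculus gives a graph $\Gamma$ in a disk a *value* $\langle\Gamma\rangle$, which is a label for a single vertex with the same legs. The value is isotopy invariant and linear in each vertex label. It can be computed by first evaluating any subdisk.

The space $\mathrm{SN}^\circ_{\mathcal B}(\Sigma,b)$ is spanned by the graphs with boundary datum $b$, modulo isotopy relative to $\partial\Sigma$ and the *null relations* $\sum\lambda_i\Gamma_i=0$. In a null relation the $\Gamma_i$ agree outside a disk $D\subset\operatorname{int}\Sigma$, are transverse to $\partial D$, and satisfy $\sum\lambda_i\langle\Gamma_i\cap D\rangle=0$.

For a closed oriented 1-manifold $\ell$, the cylinder category $\mathrm{Cyl}^\circ(\ell)$ has boundary data as objects and string nets on $\ell\times I$ as morphisms. Its Karoubi envelope has objects $(b,e)$, where $e$ is an idempotent on $b$. The space $\mathrm{SN}(\Sigma,(b,e))$ is the subspace of $\mathrm{SN}^\circ(\Sigma,b)$ fixed by attaching $e$.

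### Frobenius functors

Let $F$ have a lax structure $(\mu,\eta)$ and an oplax structure $(\delta,\varepsilon)$:

$$\mu_{x,y}:Fx\,Fy\to F(xy),\quad \eta:1\to F1,\qquad \delta_{x,y}:F(xy)\to Fx\,Fy,\quad \varepsilon:F1\to1 .$$

The hypotheses of Theorem A are as follows.

- **Frobenius:** $(1\otimes\mu_{y,z})(\delta_{x,y}\otimes1)=\delta_{x,yz}\,\mu_{xy,z}$, and the mirror image of this identity.
- **Separable:** $\mu_{x,y}\,\delta_{x,y}=\mathrm{id}$.
- **Rigid:** $F(x^\vee)=(Fx)^\vee$ and $\mathrm{ev}_{Fx}=\varepsilon\,F(\mathrm{ev}_x)\,\mu_{x,x^\vee}$, and likewise for cups.

For a word $u$, let $\mu_u:Fx_1\cdots Fx_n\to F\bar u$ and $\delta_u:F\bar u\to Fx_1\cdots Fx_n$ be the iterated structure maps. For the empty word they are $\eta$ and $\varepsilon$. For a one-letter word they are identities, even when the letter is an identity 1-morphism. The *conjugate* of $\alpha:u\to v$ is

$$\alpha^F=\delta_v\circ F\alpha\circ\mu_u .$$

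It is linear in $\alpha$.

## 3. The algebra

**Lemma 1.** *Conjugation commutes with bending edges.*

*Proof.* Let $\alpha:u\to(v,x)$. Bending its last output gives $\alpha'=(1\otimes\mathrm{ev}_x)(\alpha\otimes1):(u,x^\vee)\to v$. Using in turn rigidity, the Frobenius identity and naturality,

$$
\begin{aligned}
(1\otimes\mathrm{ev}_{Fx})(\alpha^F\otimes1)
&=(\delta_v\otimes\varepsilon F(\mathrm{ev}_x))\circ(1\otimes\mu_{x,x^\vee})(\delta_{\bar v,x}\otimes1)\circ((F\alpha\circ\mu_u)\otimes1)\\
&=(\delta_v\otimes\varepsilon F(\mathrm{ev}_x))\circ\delta_{\bar v,xx^\vee}\,\mu_{\bar vx,x^\vee}\circ((F\alpha\circ\mu_u)\otimes1)\\
&=\delta_v\circ(1\otimes\varepsilon)\delta_{\bar v,1}\circ F\alpha'\circ\mu_{\bar u,x^\vee}(\mu_u\otimes1).
\end{aligned}
$$

By the counit law this is $(\alpha')^F$. The unit and counit laws make the computation valid also when $u$ or $v$ is empty. Bending the first output is the mirror image. These two bijections and their inverses connect all divisions into inputs and outputs. ∎

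Every $\mathcal B$-graph $G$ therefore has a well-defined conjugate $G^F$: apply $F$ to the labels of regions and edges, and conjugate the vertex labels. In computing with $G^F$ we may choose inputs and outputs as we please.

**Lemma 2.** *The following moves on $G$ do not change the string net $[G^F]$.*

- **(a)** *Contract an edge between distinct vertices, composing their labels.*
- **(b)** *Absorb a loop that bounds an empty disk into the label of its vertex.*
- **(c)** *Replace two edges $x,y$ that bound an empty bigon by one edge $xy$.*

*Proof.* (a) Write the labels as $\alpha:u\to(x)$ and $\beta:(x)\to w$. Then

$$\beta^F\alpha^F=\delta_w\,F\beta\,F\alpha\,\mu_u=(\beta\alpha)^F.$$

(b) Write the label as $\alpha:u\to(x,x^\vee)$. By rigidity and separability,

$$\mathrm{ev}_{Fx}\,\alpha^F=\varepsilon\,F(\mathrm{ev}_x)\,\mu_{x,x^\vee}\delta_{x,x^\vee}\,F\alpha\,\mu_u=(\mathrm{ev}_x\,\alpha)^F.$$

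(c) Regarding a label $u\to(xy)$ as $u\to(x,y)$ postcomposes its conjugate with $\delta_{x,y}$. Regarding a label $(xy)\to w$ as $(x,y)\to w$ precomposes its conjugate with $\mu_{x,y}$. Apply these facts successively at the two ends of the edge, which may be at the same vertex. The bigon thus amounts to inserting $\mu_{x,y}\delta_{x,y}=\mathrm{id}$ on the edge $F(xy)$. ∎

## 4. The construction

In this section $b$ has a marked point on every boundary circle. Section 5 removes this assumption.

A *tiling* is a finite graph $P\subset\Sigma$ that contains $\partial\Sigma$ and cuts $\Sigma$ into polygons, with exactly one marked point inside each boundary edge and none at a vertex. A polygon has at least one side, and two of its sides may be glued to each other. We always take $P$ *transverse* to the graph $\Gamma$ under consideration: in the interior of $\Sigma$, they meet only in crossings of edges.

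Tilings exist, with any prescribed choice of one boundary vertex between consecutive marked points. Triangulate the complement of a collar, draw one arc across the collar from each boundary vertex, and use general position. Any disk in $\operatorname{int}\Sigma$ whose boundary is transverse to $\Gamma$ can be made one of the polygons, by triangulating only outside it.

Define the *coarse graph* $\Gamma_P$ in two steps.

1. **Bundle.** For each interior edge $e$ of $P$, choose a direction across $e$. The strands crossing $e$, read in this direction, form a word $w_e$ with composite $x_e$. Replace them by a single strand $x_e$, using identity vertices $w_e\to(x_e)$ and $(x_e)\to w_e$ on the two sides of $e$. If no strand crosses $e$, this inserts a strand labelled by an identity.
2. **Evaluate.** Replace the graph inside each polygon by one vertex labelled with its value.

The underlying graph of $\Gamma_P$ is dual to $P$. Both steps are null relations, so

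$$[\Gamma_P]=[\Gamma].\tag{1}$$

The class $[(\Gamma_P)^F]$ does not depend on the directions chosen. Reversing one replaces $x_e$ by an isomorphic 1-morphism, and changes the labels at its ends by an isomorphism $\theta$ and by $\theta^{-1}$. Their conjugates change by $F\theta$ and $F\theta^{-1}$, which cancel.

**Lemma 3.** *The class $[(\Gamma_P)^F]$ does not depend on $P$.*

*Proof.* Consider three ways of refining a tiling while keeping it transverse to $\Gamma$. In each case a move of Lemma 2 recovers the old coarse graph from the new one, because values can be computed piece by piece.

| Refinement of the tiling | Change in the coarse graph | Undone by |
|---|---|---|
| Add an edge across a polygon, with both ends at corners | A vertex splits into two | (a) |
| Add an edge from a corner to an interior point of a polygon | An empty loop appears | (b) |
| Subdivide an interior edge | An edge becomes an empty bigon | (c) |

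It remains to show that these steps lead from any two tilings $P,P'$ to a common one.

Slide the boundary vertices of $P'$ onto those of $P$, without passing marked points. Slide the interior crossings of $P'$ with $\Gamma$ slightly along $\Gamma$, so that none lies on $P$. This changes $\Gamma_{P'}$ only by isotopy. Now $Q=P\cup P'$ is a finite graph transverse to $\Gamma$, with no new boundary vertices.

Each of $P,P'$ is connected within each component of $\Sigma$. In a component where they are disjoint, add to $Q$ an arc that joins them and is transverse to $\Gamma$. Then $Q$ is also connected within each component.

Starting from $P$, first subdivide its edges at the vertices of $Q$. By connectedness, we can then add the remaining edges of $Q$ one at a time, each with an endpoint on the graph already built. Each added edge lies in a single polygon, so adding it is one of the first two refinements. The same procedure leads from $P'$ to $Q$. ∎

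Call a graph *cellular* if its underlying graph is dual to a tiling. Equivalently, each component contains a vertex and an edge, and each region is an open disk or a half-disk meeting $\partial\Sigma$ in one arc. Write $Fb$ for the boundary datum obtained by applying $F$ to the labels of $b$.

**Proposition 4.** *There is a unique linear map*

$$\Phi:\mathrm{SN}^\circ_{\mathcal B}(\Sigma,b)\to\mathrm{SN}^\circ_{\mathcal B'}(\Sigma,Fb)$$

*such that $\Phi[G]=[G^F]$ for every cellular graph $G$. It commutes with orientation-preserving homeomorphisms.*

*Proof.* Put $\Phi(\Gamma)=[(\Gamma_P)^F]$, which is independent of $P$ by Lemma 3, and extend linearly. For a homeomorphism $h$ we have $(h\Gamma)_{hP}=h(\Gamma_P)$, so $\Phi(h\Gamma)=h\Phi(\Gamma)$. In particular $\Phi$ is isotopy invariant.

Let $\sum\lambda_i\Gamma_i=0$ be a null relation in a disk $D$. Choose a tiling with $D$ as one of its polygons. The graphs $(\Gamma_i)_P$ then differ only in the label of one vertex, which is $\langle\Gamma_i\cap D\rangle$ with its legs bundled. Bundling and conjugation are linear, so $\sum\lambda_i\Phi(\Gamma_i)=0$. Thus $\Phi$ descends to string nets.

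If $G$ is dual to $P$, then $G_P=G$, so $\Phi[G]=[G^F]$. Cellular graphs span by (1), which gives uniqueness. ∎

## 5. Proof of Theorem A

**Arbitrary boundary data.** A *padding* $\hat b$ of $b$ adds marked points labelled by identity 1-morphisms, so that every boundary circle is marked. Adding short identity-labelled legs gives a canonical isomorphism

$$\mathrm{SN}^\circ_{\mathcal B}(\Sigma,b)\cong\mathrm{SN}^\circ_{\mathcal B}(\Sigma,\hat b),$$

because identity-labelled edges can be cut and erased in the graphical calculus. For the same reason, these isomorphisms commute with sewing. They also commute with homeomorphisms. We may therefore pad freely, and Proposition 4 gives an equivariant map for every $b$.

**Sewing.** Let $\Sigma$, possibly disconnected, be sewn along two disjoint compact 1-manifolds $\ell,\ell'\subset\partial\Sigma$ with matching data. Both circles and intervals are allowed. Pad, in the same way on $\ell$ and $\ell'$, so that every component of $\ell$, of $\ell'$ and of their complement in $\partial\Sigma$ is marked.

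Choose a tiling $P$ whose boundary vertices match under the sewing and include the endpoints of $\ell$ and $\ell'$. Then $P$ sews to a tiling of the sewn surface. The coarse graph of the sewn graph is obtained by sewing $\Gamma_P$. Hence

$$\Phi\circ\mathrm{sew}=\mathrm{sew}\circ\Phi.\tag{2}$$

**The boundary object.** By (2), $\Phi$ preserves composition of cylinders and their attachment to $\Sigma$. So the image $e=\Phi[\hat b\times I]$ of the identity cylinder satisfies

$$e^2=e,\qquad e\cdot\Phi[\Gamma]=\Phi[\Gamma].$$

Put $\mathbb Fb=(F\hat b,e)$. Then $\Phi$ takes values in $\mathrm{SN}_{\mathcal B'}(\Sigma,\mathbb Fb)$.

Any two paddings are canonically isomorphic in the cylinder category of $\mathcal B$. By (2), the images of these isomorphisms identify the resulting objects $\mathbb Fb$ and the resulting maps. The construction is therefore canonical.

**Frobenius graphs.** The prescription in [FSY] adds to $\Gamma^F$ a network in each region. In a region of $\Gamma$ labelled $a$, the new edges are labelled $F1_a$ and the new vertices by the structure maps $\mu,\delta,\eta,\varepsilon$. The network is attached to an edge $Fx$ by structure maps such as $\mu_{1,x}$ and $\mu_{x,1}$.

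Every one of these vertex labels is the conjugate of an identity 2-morphism. For example, $\mu_{1,x}$ is the conjugate of $\mathrm{id}:(1,x)\to(x)$. The enlarged graph is therefore $(\Gamma^+)^F$, where $\Gamma^+$ is $\Gamma$ with the same network drawn in identity labels. Ends of the network on $\partial\Sigma$ are padding, and $[\Gamma^+]=[\Gamma]$.

We take *full* to mean that the network is fine enough for $\Gamma^+$ to be cellular. One may use the dual graph of a triangulation of each region, joined to any isolated vertices of $\Gamma$. For every full network, Proposition 4 gives

$$[(\Gamma^+)^F]=\Phi[\Gamma^+]=\Phi[\Gamma].$$

So $\Phi$ is the prescribed map, and the prescription does not depend on the network. Applied to the cylinder, this shows that $e$ is the usual field idempotent: parallel strands, with consecutive strands joined by $F1_a$-lines. This proves Theorem A. ∎

**Universal correlators.** Let $\mathcal B=\mathcal Fr(\mathcal C)$ be the bicategory of simple special symmetric Frobenius algebras and bimodules in a pivotal fusion category $\mathcal C$. Let $F$ be the forgetful functor to $\mathcal C$.

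Here $\mu$ and $\delta$ split the standard idempotent on $X\otimes Y$ with image $X\otimes_BY$, and $\eta,\varepsilon$ are the units and counits of the algebras. Thus $F$ is separable. It is Frobenius because the two idempotents on $X\otimes Y\otimes Z$ commute, and it is rigid by the definition of duality for bimodules.

The correlator of a world sheet $\Gamma$ is by definition $[(\Gamma^+)^F]$, which equals $\Phi[\Gamma]$. It therefore factors uniquely and equivariantly through $\mathrm{SN}^\circ_{\mathcal Fr(\mathcal C)}(\Sigma,b)$. This is [FSY, Theorem 4.8].

## 6. Proof of Theorem B

Let $*$ be the distinguished object. Cylinder categories of 1-manifolds with boundary are defined as before, with the label $*$ near the endpoints. The free boundary of a bordism is unmarked and labelled $*$. The empty 1-manifold is assigned the monoidal unit.

We use one classical fact from topology [HZ]. Its topological version is also used in [FSY], to obtain isotopy invariance.

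> **Fragmentation.** Given an open cover of a compact surface, every homeomorphism isotopic to the identity relative to the boundary is a finite product of such homeomorphisms, each with its isotopy supported in one member of the cover.

**Gluing.** Let $\bar\Sigma$ be obtained from $\Sigma$ by sewing two copies of $\ell$, and fix the remaining boundary data. The coend

$$C=\int^{b\in\mathrm{Cyl}^\circ(\ell)}\mathrm{SN}^\circ(\Sigma;b,b)$$

is the direct sum over $b$, modulo moving a cylinder net from one copy of $\ell$ to the other. Sewing gives a map $C\to\mathrm{SN}^\circ(\bar\Sigma)$. We construct its inverse.

Choose a neighbourhood $\ell\times[-1,1]$ of the seam that contains no marked points, and write $\ell_t=\ell\times\{t\}$. A graph $\Gamma$ on $\bar\Sigma$ is transverse to $\ell_t$ for all but finitely many $t\in(-1,1)$. Cutting at such a level and rescaling the collars gives $c(\Gamma)\in C$. This element does not depend on $t$, because two cuts differ by moving the cylinder between them to the other side.

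An isotopy supported away from $\ell_{1/2}$ does not change $c(\Gamma)$, since we may cut at a nearby level that misses the support. The same holds for $\ell_{-1/2}$. The complements of these two levels cover $\bar\Sigma$, so $c$ is isotopy invariant by fragmentation.

Given a null relation, shrink its disk by an isotopy until it misses the seam. Cutting near the seam then gives a null relation on $\Sigma$. Hence $c$ descends to $\mathrm{SN}^\circ(\bar\Sigma)$. By construction it is inverse to sewing.

**The pseudofunctor.** Profunctors compose by coends, so the sewing isomorphisms are the composition constraints. Cylinders give the identity profunctors by definition. Homeomorphisms act through their isotopy classes, and disjoint unions give tensor products.

All the constraints are induced by sewing, disjoint union and transport of graphs. Each coherence diagram therefore commutes: its two paths send a tuple of graphs to isotopic graphs on the same surface. This proves the first assertion.

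**Karoubification.** Let $K$ be the Karoubi envelope of a small linear category $A$. The composition map

$$\int^{a\in A}K(p,a)\otimes K(a,q)\longrightarrow K(p,q)$$

is bijective for $p\in A$ by the Yoneda lemma. It is natural in $p$, so it is also bijective for retracts of such objects, that is, for all $p\in K$. The Yoneda lemma also gives $\int^{p\in K}K(a,p)\otimes K(p,a')\cong A(a,a')$. Thus the two hom-profunctors form an equivalence between $A$ and $K$ in the bicategory of profunctors.

Transport the symmetric monoidal pseudofunctor just constructed along these equivalences. The result assigns to $\ell$ the Karoubified cylinder category. By Yoneda, its value on $\Sigma$ at idempotents $p,q$ is the summand of the bare string-net space cut out by $p$ and $q$, and its composition constraints are again given by sewing. This is the Karoubified string-net construction. ∎

## References

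- **[DKR]** A. Davydov, L. Kong, I. Runkel, *Field theories with defects and the centre functor*, arXiv:1107.0495.
- **[FHK]** M. Fukuma, S. Hosono, H. Kawai, *Lattice topological field theory in two dimensions*, Commun. Math. Phys. 161 (1994), 157–175.
- **[FRS]** J. Fuchs, I. Runkel, C. Schweigert, *TFT construction of RCFT correlators I: Partition functions*, arXiv:hep-th/0204148.
- **[FSY]** J. Fuchs, C. Schweigert, Y. Yang, *String-net models for pivotal bicategories*, Theory Appl. Categ. 44 (2025), no. 17; arXiv:2302.01468. Numbering follows the arXiv version.
- **[FSY0]** J. Fuchs, C. Schweigert, Y. Yang, *String-Net Construction of RCFT Correlators*, Springer, 2022; arXiv:2112.12708.
- **[HZ]** J. F. P. Hudson, E. C. Zeeman, *On combinatorial isotopy*, Publ. Math. IHÉS 19 (1964), 69–94.
- **[K]** A. Kirillov, Jr., *String-net model of Turaev–Viro invariants*, arXiv:1106.6033.
- **[MS]** M. B. McCurdy, R. Street, *What separable Frobenius monoidal functors preserve*, arXiv:0904.3449.
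- **[MW]** L. Müller, L. Woike, *Admissible skein modules and ansular functors: a comparison*, arXiv:2409.17047.
- **[RST]** I. Runkel, C. Schweigert, Y. H. Tham, *Excision for spaces of admissible skeins*, arXiv:2407.09302.
- **[W]** K. Walker, *TQFTs*, notes, 2006.
- **[Y]** Y. Yang, *String-net models for pivotal bicategories and rational conformal field theories with defects*, Ph.D. thesis, Universität Hamburg, 2022.
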